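\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\del}{\operatorname{\partial Orb}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\rs}{\mathrm{rs}}
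\newcommand{\wt}{\widetilde}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbR}{\mathbb{R}}
\newcommand{\mbY}{\mathbb{Y}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcZ}{\mathcal{Z}}
\begin{document}

\title{The linear AFL for quaternion algebras via stable lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hultberg and Mihatsch that the linear arithmetic fundamental lemma implies its analog for Hasse invariant $1/2$. We also prove their fundamental lemma by a direct count that uses neither the Guo--Jacquet nor the base change fundamental lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a non-archimedean local field of any characteristic and let $n\geq 1$. The linear arithmetic fundamental lemma (AFL) \cite{Li} predicts that certain intersection numbers on Lubin--Tate space are central derivatives of orbital integrals on $GL_{2n}(F)$. Q.~Li verified it for $n\leq 2$ \cite{Li, Li_GL4}. Li and Mihatsch extended the conjecture to non-basic isogeny classes \cite{LM1} and to inner forms of $GL_{2n}$ \cite{LM2}.

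For the inner form $GL_n(B)$, with $B/F$ a quaternion division algebra, Hultberg and Mihatsch \cite{HM} proved the fundamental lemma (FL) and reduced the AFL to the linear AFL. The purpose of this article is to give simpler proofs of both results. We first state them informally.

\begin{thmA}[Fundamental Lemma, see Theorem \ref{thm:FL}]
If $\gamma\in GL_{2n}(F)$ and $g\in GL_n(B)$ are regular semi-simple and match, then
$$\Orb(\gamma, 1_\Par, 0) = \Orb(g, 1_{GL_n(O_B)}).$$
\end{thmA}

The group $\Par$ is the parahoric with two blocks of size $n$. For the second and main result, let $E/F$ be the unramified quadratic extension and let $\mbY$ be a strict $O_E$-module of dimension $1$ and $O_E$-height $n$.

\begin{thmB}[Arithmetic Fundamental Lemma, see Theorem \ref{thm:main}]
Suppose that the linear AFL is true for $\mbY$. If $\gamma\in GL_{2n}(F)$ and $g\in \Aut^0_B(O_B\otimes_{O_E}\mbY)$ are regular semi-simple and match, then
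$$\left.\frac{d}{ds}\right\vert_{s=0}\Orb(\gamma, 1_\Par, s) = 2\Int(g)\log(q).$$
\end{thmB}

The proofs in \cite{HM} analyze the two orbital integrals and the intersection number one at a time. They rest on the Guo--Jacquet FL \cite{Guo}, the base change FL \cite{K}, the vanishing theorem of \cite{LM1}, structure results from \cite{LM2}, and case distinctions for central simple algebras. They also apply the linear AFL to a direct factor of $\mbY$, which is justified by the main theorem of \cite{LM1}. We need none of these inputs.

Our starting point is that, for the division algebra $B$, all three quantities are equal to their Lie algebra versions on \emph{every} regular semi-simple orbit. Each of them counts the objects that are stable under a single conjugate-linear operator $y$. This follows from the identity $w = 1+\pi(wy)y$ for $w = (1-\pi y^2)^{-1}$, and it lets us treat the three quantities together. For Theorem B, we replace the unit part of $y$ by an explicit diagonal operator. This turns the desired identity into a positive multiple of an instance of the linear AFL for the same $\mbY$. For Theorem A, we induct on the valuation of $\det(y^2)$. The count for $y$ is recovered from the counts of smaller valuation by averaging a resultant over large random matrices. The proof of Theorem B consists of \S\ref{s:lattices} and \S\ref{s:AFL} and does not use any fundamental lemma as input.

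Several ingredients have precedents. The splitting of $y$ into a topologically nilpotent part and a unit part is taken from \cite{HM}, where the passage to stable lattices also appears under additional hypotheses, following \cite{LM2}. Proposition \ref{prop:factor} is the Lie algebra form of the reduction formula in \cite{Guo, LM1}, and we derive vanishing orders from it as in \cite{LM1}. Lemma \ref{lem:unit} is an easy case of \cite{K}. The Lie algebra FL (Theorem \ref{thm:Lie}) is known as a consequence of the base change FL for the spherical Hecke algebra \cite{AC}, see \cite{Guo, CZ, HLi}. Our proof of it seems to be new. It borrows the technique of surjection moments from the theory of random $p$-adic matrices \cite{Wood, CY}. The average that we use is modeled on Li's intersection formula \cite{Li}, and related averages of resultants occur in \cite{SVP, Shen}. Everything we need from this list is proved below.

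\section{Statement of Results}
\label{s:results}

Our definitions are those of \cite[\S2]{HM}, written in coordinates that are common to the three groups involved. We introduce the groups and their orbits (\S\ref{ss:setting}, \S\ref{ss:orbits}), then the quantities to be compared (\S\ref{ss:orb}, \S\ref{ss:int}), and finally the theorems (\S\ref{ss:results}).

\subsection{Setting and notation}
\label{ss:setting}
Let $\pi$, $q$ and $v$ be a uniformizer, the residue cardinality and the normalized valuation of $F$, and put $|\cdot| = q^{-v(\cdot)}$. The letter $A$ stands for either $K = F\times F$ or $E$, and $\sigma$ is its non-trivial $F$-automorphism. For $\lambda\in\{0,1/2\}$ put $\varepsilon = 2\lambda$. The quaternion algebra $B = B_\lambda$ of Hasse invariant $\lambda$ has the maximal order
$$O_B = O_E\oplus O_E\varpi,\qquad \varpi^2 = \pi^\varepsilon,\qquad \varpi a = \sigma(a)\varpi\ \ (a\in O_E).$$
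Let $\breve F\supset E$ be the completed maximal unramified extension and $\mbF$ its residue field. Let $\mbY$ be a strict $\pi$-divisible $O_E$-module over $\mbF$ of dimension $1$ and $O_E$-height $n$. It is the product of an \'etale group and a connected group $\mbY^\circ$, and $\End^0_F(\mbY^\circ)$ is a division algebra. We consider the groups
$$G' = GL_{2n}(F),\qquad G_\lambda = GL_n(B),\qquad G_{\lambda,\mbY} = \Aut^0_B(O_B\otimes_{O_E}\mbY).$$

\subsection{Regular semi-simple orbits}
\label{ss:orbits}
Let $V$ be of one of the following types:
$$\text{(a)}\ \ V = K^n = V_+\oplus V_-,\qquad \text{(b)}\ \ V = E^n,\qquad \text{(c)}\ \ V = \mbY \text{ up to isogeny}.$$
Thus $A = K$ in case (a) and $A = E$ otherwise. Let $C_+$ and $C_-$ be the spaces of $A$-linear and conjugate-linear endomorphisms of $V$. Form the algebra $C_+\oplus C_-t$, where the symbol $t$ commutes with $C_\pm$ and $t^2 = \pi^\varepsilon$. Its unit group is identified with $G'$, $G_\lambda$ or $G_{\lambda,\mbY}$ by
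$$\text{(a)}\ \begin{psmallmatrix} a&\\&d\end{psmallmatrix} + \begin{psmallmatrix} &b\\c&\end{psmallmatrix}t\mapsto \begin{psmallmatrix} a&\pi^\varepsilon b\\c&d\end{psmallmatrix},\qquad
\text{(b)}\ a + (b\sigma)t\mapsto a+b\varpi,\qquad
\text{(c)}\ a+bt\mapsto \begin{psmallmatrix} a&\pi^\varepsilon b\\b&a\end{psmallmatrix}.$$
The last matrix acts on $O_B\otimes_{O_E}\mbY = \mbY\oplus\varpi\mbY$.

For $y\in C_-$, let $\delta_y\in F[T]$ be the (reduced) characteristic polynomial of $y^2\in C_+$ over $A$. It has degree $n$. We call a monic polynomial $\delta\in F[T]$ \emph{regular} if it is separable and $\delta(0)\neq 0$, and we call $y$ regular if $\delta_y$ is. By \cite{JR} and \cite[\S1]{Guo}, the regular semi-simple elements for the two-sided action of $C_+^\times$ are the
$$h(1+yt),\qquad h\in C_+^\times,\quad y\text{ regular},\quad \delta_y(\pi^{-\varepsilon})\neq 0.$$
We indicate them by a subscript $\rs$. The invariant of such an element is the characteristic polynomial of $\pi^\varepsilon y^2$, and two elements \emph{match} if their invariants agree. For fixed $\lambda$, this means that they have the same $\delta_y$. None of the quantities below depends on $h$, so we always take $h = 1$. The stabilizer of $1+yt$ is the diagonally embedded group $L^\times$, where $L = F[y^2]\cong F[T]/(\delta_y)$. Let $\Gamma\subset L^\times$ be generated by one uniformizer from each field factor of $L$.

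\subsection{Orbital integrals}
\label{ss:orb}
In cases (a) and (b), give $GL_n(O_A)$ and $O_L^\times$ volume $1$. For $\gamma\in G'_\rs$ and $g\in G_{\lambda,\rs}$, set
$$\Orb(\gamma,f',s) = \int f'(h_1^{-1}\gamma h_2)\,\Omega(h_1^{-1}\gamma h_2,s),\qquad \Orb(g,f) = \int f(h_1^{-1}gh_2).$$
The integrals are over $L^\times\backslash (GL_n(A)\times GL_n(A))$, and the transfer factor is
$$\Omega\left(\begin{psmallmatrix} a&b\\c&d\end{psmallmatrix},s\right) = (-1)^{v(\det cd^{-1})}\,|\det b^{-1}c|^s.$$
We write $\Orb(\gamma,f')$ and $\del(\gamma,f')$ for the value and the derivative at $s = 0$. Let $\Par\subset GL_{2n}(O_F)$ be defined by $b\equiv 0$ mod $\pi$. The test functions are
$$f_\lambda = 1_{GL_n(O_B)},\qquad f'_0 = 1_{GL_{2n}(O_F)},\qquad f'_{1/2}(\gamma) = 1_\Par(\diag(\pi 1_n,1_n)\gamma).$$
A substitution in $h_1$ shows that $\Orb(\gamma,f'_{1/2},s) = q^{-ns}\Orb(\gamma,1_\Par,s)$.

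\subsection{Intersection numbers}
\label{ss:int}
Let $\mcN$ be the RZ space of $\mbY$ over $\Spf O_{\breve F}$. Its $S$-points are the pairs $(Y,\rho)$ of a strict $O_E$-module over $S$ and an $O_E$-linear quasi-isogeny from $\mbY$ to $Y$ over the special fiber of $S$. Let $\mcM_\lambda$ be the analogous space of special $O_B$-modules framed by $O_B\otimes_{O_E}\mbY$. An element $g\in G_{\lambda,\mbY}$ acts on it by $\rho\mapsto\rho g$. The functor $O_B\otimes_{O_E}-$ embeds $\mcN$ into $\mcM_\lambda$, and for $g\in G_{\lambda,\mbY,\rs}$ one defines
$$\Int(g) = \len_{O_{\breve F}}\mathcal O_{\Gamma\backslash(\mcN\cap g\cdot\mcN)}.$$
This length is finite for $\lambda = 0$ by \cite[Lemma 3.7]{LM1}. Theorem \ref{thm:aux} will imply the same for $\lambda = 1/2$.

\subsection{FL and AFL}
\label{ss:results}

\begin{thm}[{\cite{Guo} for $\lambda = 0$, \cite[Theorem 2.7]{HM} for $\lambda = 1/2$}]\label{thm:FL}
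Let $\gamma\in G'_\rs$. If $g\in G_{\lambda,\rs}$ matches $\gamma$, then $\Orb(\gamma,f'_\lambda) = \Orb(g,f_\lambda)$. If there is no such $g$, then $\Orb(\gamma,f'_\lambda) = 0$.
\end{thm}

\begin{conj}[AFL]\label{conj:AFL}
Let $\gamma\in G'_\rs$. If $g\in G_{\lambda,\mbY,\rs}$ matches $\gamma$, then
\begin{equation}\label{eq:AFL}
\del(\gamma,f'_\lambda) = 2\Int(g)\log(q).
\end{equation}
If there is no such pair $(\mbY,g)$, then $\del(\gamma,f'_\lambda) = 0$.
\end{conj}

The case $\lambda = 0$ is the linear AFL. The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.9]{HM}}]\label{thm:main}
\textup{(1)} The vanishing assertion of Conjecture \ref{conj:AFL} is true for both values of $\lambda$.

\textup{(2)} Fix $\mbY$. If \eqref{eq:AFL} is true for $\lambda = 0$ and every $g\in G_{0,\mbY,\rs}$, then it is true for $\lambda = 1/2$ and every $g\in G_{1/2,\mbY,\rs}$.
\end{thm}

The hypothesis of (2) is known when $\mbY^\circ$ has $O_E$-height at most $2$ \cite[Corollary 1.3]{LM1}. We obtain (2) from an unconditional comparison. Unlike \cite[Theorem 2.11]{HM}, it covers all orbits.

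\begin{thm}\label{thm:aux}
Let $\gamma\in G'_\rs$ and $g\in G_{1/2,\mbY,\rs}$ match. Either $\Orb(\gamma,f'_{1/2},s)$ and $\Int(g)$ are both zero, or there are a constant $c>0$ and matching elements $\wt\gamma\in G'_\rs$ and $\wt g\in G_{0,\mbY,\rs}$ with
$$\Orb(\gamma,f'_{1/2},s) = c\,\Orb(\wt\gamma,f'_0,s),\qquad \Int(g) = c\,\Int(\wt g).$$
\end{thm}

\section{Stable Lattices}
\label{s:lattices}

In this section we express orbital integrals and intersection numbers as counts of $y$-stable lattices (\S\ref{ss:lin}). We then factor these counts (\S\ref{ss:factor}) and study which polynomials $\delta_y$ occur for each type (\S\ref{ss:norms}).

\subsection{Linearization}
\label{ss:lin}
A \emph{lattice} in $V$ is an $O_A$-lattice in cases (a) and (b), and an $S$-point $(Y,\rho)$ of $\mcN$ in case (c). For $\varphi\in C_\pm$, we write $\varphi\in\Hom(\Lambda,\Lambda')$ if $\varphi\Lambda\subseteq\Lambda'$, resp.\ if $\rho'\varphi\rho^{-1}$ lifts to a homomorphism $Y\to Y'$. Let $y$ be regular and put
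\begin{align*}
\mcZ(y) &= \{\Lambda\mid y\in\End(\Lambda)\},\\
\mcP_\lambda(y) &= \{(\Lambda,\Lambda')\mid 1,\,y\in\Hom(\Lambda,\Lambda')\text{ and } w,\,wy\in\Hom(\Lambda',\Lambda)\}.
\end{align*}
In the second line, $w = (1-\pi^\varepsilon y^2)^{-1}$ is assumed to exist. In case (c), these conditions define closed formal subschemes of $\mcN$ and $\mcN\times\mcN$ \cite[Proposition 2.9]{RZ}.

We define the \emph{mass} $I_\lambda(y)$ of $\mcP_\lambda(y)$ as the cardinality of $\Gamma\backslash\mcP_\lambda(y)$ in case (b), as its length in case (c), and in case (a) as the sum over $\Gamma\backslash\mcP_\lambda(y)$ of the weights
\begin{equation}\label{eq:weight}
(-1)^{[\Lambda_-:\,y\Lambda_+]}\,q^{([\Lambda'_+:\,y\Lambda_-]-[\Lambda'_-:\,y\Lambda_+])s}.
\end{equation}
Here $[M:M'] = \len(M/M\cap M')-\len(M'/M\cap M')$, with lengths taken over $O_F$. The mass $J(y)$ of $\mcZ(y)$ is defined in the same way, using $\Lambda' = \Lambda$. Note that $\mcZ(y)$ is empty unless $\delta_y\in O_F[T]$.

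\begin{lem}\label{lem:mass}
In cases \textup{(a), (b), (c)}, the mass $I_\lambda(y)$ equals $\Orb(1+yt,f'_\lambda,s)$, $\Orb(1+yt,f_\lambda)$, $\Int(1+yt)$, respectively.
\end{lem}
\begin{proof}
Put $g = 1+yt$, so that $g^{-1} = w-wyt$. Each of $GL_{2n}(O_F)$, $\Par$ and $GL_n(O_B)$ is the unit group of the order of those $a+bt$ for which $a$ and $b$ preserve $O_A^n$. Hence it contains $h_1^{-1}gh_2$ if and only if $(h_2O_A^n,h_1O_A^n)\in\mcP_\lambda(y)$. In case (a), the transfer factor of $h_1^{-1}gh_2$ is $q^{\varepsilon ns}$ times \eqref{eq:weight}. As $\Gamma$ acts freely on lattices and has covolume $1$ in $L^\times$, cases (a) and (b) follow.

In case (c), a point of $\mcN\cap g\cdot\mcN$ is a pair of points of $\mcN$ for which $\rho'g\rho^{-1}$ lifts to an isomorphism $Y\oplus\varpi Y\to Y'\oplus\varpi Y'$. This means that the matrix entries of $g$ and $g^{-1}$ lift, which is the definition of $\mcP_\lambda(y)$.
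\end{proof}

A factorization $\delta_y = \delta_1\delta_2$ into monic polynomials defines two idempotents of $L$ and decompositions $V = V_1\times V_2$, $y = (y_1,y_2)$ and $\Gamma = \Gamma_1\times\Gamma_2$. In case (c), one factor is \'etale, and we regard it as being of type (b) by passing to its rational Tate module. Its RZ space consists of one copy of $\Spf O_{\breve F}$ for each $O_E$-lattice. In every case, $\End(\Lambda)$ contains the idempotents if and only if $\Lambda = \Lambda_1\times\Lambda_2$, and the mass of a product is the product of the masses. A factor $V_i = 0$ has mass $1$.

\begin{prop}\label{prop:lin}
\textup{(1)} We have $I_{1/2}(y) = J(y)$.

\textup{(2)} If $\delta_y$ has a root $\alpha$ with $|1-\alpha|<1$, then $I_0(y) = 0$. Otherwise write $\delta_y = \delta_0\delta_\infty$, where $\delta_\infty$ collects the roots with $|\alpha|>1$. In case \textup{(c)}, assume that $V_\infty$ is \'etale. Then
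$$I_0(y) = J(y_0)\cdot \bigl(J(y_\infty^{-1})\vert_{s=0}\bigr).$$
\end{prop}
\begin{proof}
Let $(\Lambda,\Lambda')\in\mcP_\lambda(y)$. Composing $1\in\Hom(\Lambda,\Lambda')$ with $w\in\Hom(\Lambda',\Lambda)$ shows that $w$ is an endomorphism of both lattices. If $w\in\Aut(\Lambda)$, then $1\in\Hom(\Lambda',\Lambda)$ as well, and so $\Lambda' = \Lambda\in\mcZ(y)$.

(1) We have $w = 1+\pi(wy)y\in 1+\pi\End(\Lambda)\subseteq\Aut(\Lambda)$. Conversely, if $\Lambda\in\mcZ(y)$, then $1-\pi y^2\in\Aut(\Lambda)$ and hence $(\Lambda,\Lambda)\in\mcP_{1/2}(y)$. Thus $\mcP_{1/2}(y) = \mcZ(y)$.

(2) In the first case, $w$ is not integral over $O_F$, so $\mcP_0(y)$ is empty. In the second case, $w_0$ and $w_0^{-1}$ are integral and $w_\infty$ is topologically nilpotent. By Hensel's lemma, $O_F[w]$ contains the two idempotents. Hence $\mcP_0(y) = \mcP_0(y_0)\times\mcP_0(y_\infty)$.

The element $w_0$ is a unit of $O_F[w_0] = O_F[y_0^2]$, so $\mcP_0(y_0) = \mcZ(y_0)$ as in (1). Now suppose $y = y_\infty$. Then $(wy)y = w-1\in\Aut(\Lambda)$, which forces $\Lambda' = y\Lambda$. The condition $\Lambda\subseteq\Lambda'$ becomes $\Lambda'\in\mcZ(y^{-1})$. It implies the remaining conditions because $wy^2 = (y^{-2}-1)^{-1}\in O_F[y^{-2}]$. Finally, the weight of $(y^{-1}\Lambda',\Lambda')$ is $(-1)^{[\Lambda'_-:\,y^{-1}\Lambda'_+]}$, which is the weight of $\Lambda'\in\mcZ(y^{-1})$ at $s = 0$.
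\end{proof}

In particular, $\Gamma\backslash\mcZ(y)$ is finite in cases (a) and (b), because regular semi-simple orbital integrals converge absolutely.

\subsection{Factorization}
\label{ss:factor}
We write $\Res$ for the resultant.

\begin{lem}\label{lem:res}
For $i = 1,2$, let $y_i$ be a regular conjugate-linear operator on a free $A$-module $V_i$ and let $\Lambda_i\in\mcZ(y_i)$. If $\delta_{y_1}$ and $\delta_{y_2}$ are coprime, then there are exactly $|\Res(\delta_{y_1},\delta_{y_2})|^{-1}$ many $O_A$-linear maps $\varphi:\Lambda_2\to V_1/\Lambda_1$ with $y_1\varphi = \varphi y_2$.
\end{lem}
\begin{proof}
The $O_F$-linear operator $d(\varphi) = y_1\varphi-\varphi y_2$ takes linear maps $\Lambda_2\to\Lambda_1$ to conjugate-linear ones. We are counting the kernel of $d\otimes F/O_F$, so it suffices to show $|\det d| = |\Res(\delta_{y_1},\delta_{y_2})|$. After extending scalars to $O_E$, we may assume that $A$ is split. In bases of the $\Lambda_{i,\pm}$, we then have $y_i = \begin{psmallmatrix}&b_i\\c_i&\end{psmallmatrix}$ and
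$$d(\varphi_+,\varphi_-) = (c_1\varphi_+-\varphi_-c_2,\ b_1\varphi_--\varphi_+b_2).$$
Eliminating $\varphi_+$ shows that $\det d$ is the determinant of $\psi\mapsto c_1b_1\psi-\psi c_2b_2$. Up to sign, this is the resultant.
\end{proof}

\begin{prop}\label{prop:factor}
In cases \textup{(a)} and \textup{(b)}, if $\delta_y = \delta_1\delta_2$, then
$$J(y) = |\Res(\delta_1,\delta_2)|^{-1}J(y_1)J(y_2).$$
\end{prop}
\begin{proof}
A lattice $\Lambda\subset V_1\oplus V_2$ is the same as a triple consisting of $\Lambda_1 = \Lambda\cap V_1$, the projection $\Lambda_2\subset V_2$, and a linear map $\varphi:\Lambda_2\to V_1/\Lambda_1$ whose graph is $\Lambda/\Lambda_1$. It is $y$-stable if and only if $\Lambda_i\in\mcZ(y_i)$ and $y_1\varphi = \varphi y_2$. Its weight is the product of the weights of $\Lambda_1$ and $\Lambda_2$. Since $\Gamma$ acts freely on $\mcZ(y_1)\times\mcZ(y_2)$, Lemma \ref{lem:res} gives the claim.
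\end{proof}

\subsection{Norms and vanishing orders}
\label{ss:norms}
Let $\delta$ be regular, let $L = F[T]/(\delta)$, and let $x\in L$ be the class of $T$. Define $r(\delta)$ as the number of monic irreducible factors $P$ of $\delta$ for which $v(P(0))$ is odd. Since $E/F$ is unramified, $x$ is a norm from $E\otimes_FL$ if and only if $r(\delta) = 0$.

If $y$ is of type (a) or (b) and $\delta_y = \delta$, then $V$ is free of rank one over $A\otimes_FL$. So these operators are, up to isomorphism, the
\begin{equation}\label{eq:model}
y = u\sigma\ \text{ on }\ V = A\otimes_FL,\qquad u\in A\otimes_FL,\quad u\sigma(u) = x.
\end{equation}
They always exist for $A = K$, and they exist for $A = E$ if and only if $r(\delta) = 0$. By Hilbert's Theorem 90, they form a single conjugacy class. We may therefore write $J(y) = \Phi(\delta,s)$ in case (a) and $J(y) = \Psi(\delta)$ in case (b). If $r(\delta)>0$, we put $\Psi(\delta) = 0$.

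\begin{lem}\label{lem:unit}
If $\delta\in O_F[T]$ and $\delta(0)\in O_F^\times$, then $\Phi(\delta,s) = \Psi(\delta)>0$.
\end{lem}
\begin{proof}
The ring $R = O_F[x]$ is a product of complete local rings with finite residue fields, and $O_A\otimes R$ is \'etale over it. So the norm is surjective on units, and we can take $u\in(O_A\otimes R)^\times$ in \eqref{eq:model}. A lattice is then $y$-stable if and only if it is stable under $x$ and $\sigma$. By Galois descent, $\mcZ(y)$ consists of the $O_A\otimes M$ for $x$-stable $O_F$-lattices $M\subset L$. The set of these $M$ is non-empty and independent of $A$. All weights are $1$ because $y\Lambda = \Lambda$.
\end{proof}

\begin{lem}\label{lem:match}
If $r(\delta) = 0$, then no $y$ of type \textup{(c)} has $\delta_y = \delta$. If $r(\delta) = 1$, then there is such a $y$ for some $\mbY$.
\end{lem}
\begin{proof}
Suppose that $y$ is of type (c) and that $y^2 = u\sigma(u)$ with $u\in E\otimes_FL$. Then $u^{-1}y$ is a conjugate-linear involution. This is impossible, because the only square roots of $1$ in the division algebra $\End^0_F(\mbY^\circ)$ are $\pm1$.

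Let $r(\delta) = 1$. By \eqref{eq:model}, the factors with $r = 0$ are realized on an \'etale group, so we may assume that $L$ is a field. As $x$ is not a norm, $EL = E\otimes_FL$ is a field, and $EL\oplus ELy$ with $y^2 = x$ and $ya = \sigma(a)y$ is the quaternion division algebra over $L$. Its maximal order is the endomorphism ring of the one-dimensional formal $O_L$-module $\mbY$ of height $2$ over $\mbF$ \cite[\S1]{Drinfeld}. The subring $O_E$ acts on the Lie algebra through one of the two $O_F$-algebra maps to $\mbF$. After twisting this action by $\sigma$ if necessary, $\mbY$ is a strict $O_E$-module of $O_E$-height $[L:F]$, and $\delta_y = \delta$.
\end{proof}

\begin{cor}\label{cor:order}
We have $\Phi(\delta,0) = 0$ unless $r(\delta) = 0$, and $\frac{d}{ds}\vert_{s=0}\Phi(\delta,s) = 0$ unless $r(\delta) = 1$.
\end{cor}
\begin{proof}
The weight of $\Lambda\in\mcZ(y)$ is $(-1)^iq^{(j-i)s}$, where $i = [\Lambda_-:y\Lambda_+]$ and $j = [\Lambda_+:y\Lambda_-]$. The permutation $\Lambda\mapsto y\Lambda$ of $\mcZ(y)$ exchanges $i$ and $j$, and $i+j = v(\delta(0))$. Hence $\Phi(\delta,-s) = (-1)^{v(\delta(0))}\Phi(\delta,s)$. Apply this to the irreducible factors of $\delta$. By Proposition \ref{prop:factor}, $\Phi(\delta,s)$ is the product of $r(\delta)$ odd functions and an even function.
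\end{proof}

\section{Fundamental Lemma}
\label{s:FL}

This section is not needed for Theorem \ref{thm:main}. Its goal is the following identity, in which $J_K(\delta) = \Phi(\delta,0)$ and $J_E(\delta) = \Psi(\delta)$.

\begin{thm}\label{thm:Lie}
Every regular polynomial $\delta$ satisfies $J_K(\delta) = J_E(\delta)$.
\end{thm}

We first show that $J_A$ governs the distribution of $\delta_\xi$ for a random operator $\xi$ (\S\ref{ss:weyl}). Next, we count stable lattices by an average over $\xi$ (\S\ref{ss:moments}). Together, these facts give an induction on $v(\delta(0))$ (\S\ref{ss:proof_FL}).

\subsection{An integration formula}
\label{ss:weyl}
Let $M = O_A^k$. Let $X_A$ be the $O_F$-module of conjugate-linear endomorphisms of $M$, with its Haar measure $d\xi$ of volume $1$. Almost every $\xi\in X_A$ is regular, and then $\len(M/\xi M) = v(\delta_\xi(0))$. For a finite $O_A$-module $Q$, put $\sgn(Q) = (-1)^{\len Q_-}$ if $A = K$, and $\sgn(Q) = 1$ if $A = E$.

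\begin{lem}\label{lem:weyl}
The push-forward of $\sgn(M/\xi M)\,d\xi$ under $\xi\mapsto\delta_\xi$ is $\nu_A\,\kappa(\delta)J_A(\delta)\,d\delta$. Here $d\delta$ is the Haar measure on monic polynomials of degree $k$, $\nu_A>0$ is a constant, and the function $\kappa$ does not depend on $A$.
\end{lem}
\begin{proof}
View the space of conjugate-linear endomorphisms of $A^k$, the group $H = GL_k(A)$ and the torus $L^\times$ as varieties over $F$. The isomorphism $O_E\otimes O_E\cong O_K\otimes O_E$ identifies the cases $A = E$ and $A = K$ over $E$. It respects the integral structures on the first two varieties, the conjugation action, and the map $\xi\mapsto\delta_\xi$. For $A = K$, this map sends a pair of matrices $(b,c)$ to the characteristic polynomial of $bc$. So in both cases it is smooth over regular $\delta$, and its fiber is a homogeneous space under $H$ with stabilizer $L^\times$.

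Choose invariant volume forms $d\xi$ and $dh$ that are generators over $O_F$, and any invariant volume form $dl$ on $L^\times$. The form $d\xi/d\delta$ on the fiber is $H$-invariant, so it equals $c\cdot dh/dl$ for a scalar $c$. Its absolute value can be computed over $E$ and is thus independent of $A$. By \S\ref{ss:norms}, the fiber has either no $F$-points, in which case $J_A(\delta) = 0$, or a single orbit of them. For $y$ in this orbit, $h^{-1}yh\in X_A$ if and only if $hM\in\mcZ(y)$. The integral of the sign over the fiber in $X_A$ is therefore
$$\Vol(GL_k(O_A),dh)\cdot|c|\Vol(O_L^\times,dl)^{-1}\cdot J_A(\delta).\qedhere$$
\end{proof}

\subsection{Averages of resultants}
\label{ss:moments}
Fix a regular $y$ of type (a) or (b) such that $\delta_y\in O_F[T]$ is irreducible and $m = v(\delta_y(0))>0$. Then $y$ is topologically nilpotent. Fix $N\in\mcZ(y)$. Each orbit of $y^\mbZ$ on $\mcZ(y)$ has a smallest member that contains $N$. Thus
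$$\Sigma = \{\Lambda\in\mcZ(y)\mid N\subseteq\Lambda,\ N\not\subseteq y\Lambda\}$$
is a set of representatives for $y^\mbZ\backslash\mcZ(y)$. It is finite because $y^{2\mbZ}$, like $\Gamma$, is cocompact in $L^\times$.

For a finite $O_A$-module $Q$, put
$$\langle Q\rangle = \sgn(Q)\,z^{\len Q}\in\mbR[z]/(z^m).$$
This symbol is multiplicative in short exact sequences. Consider the elements
$$U_k = \int_{X_A}\langle M/\xi M\rangle\,d\xi,\qquad W_k = \int_{X_A}\langle M/\xi M\rangle\,|\Res(\delta_y,\delta_\xi)|^{-1}\,d\xi$$
of $\mbR[z]/(z^m)$. Only the compact set $v(\delta_\xi(0))<m$ contributes. On this set, $\delta_y$ does not divide $\delta_\xi$, so the resultant is bounded away from zero. The coefficients of $U_k$ are bounded by $1$. Its constant term is the probability that $\xi$ is bijective, which is at least $\prod_{i\geq1}(1-q^{-i})^2$. Hence $U_k^{-1}$ exists and stays bounded as $k\to\infty$.

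\begin{prop}\label{prop:moment}
We have
$$\lim_{k\to\infty}W_k/U_k = \sum_{\Lambda\in\Sigma}\langle\Lambda/(y\Lambda+N)\rangle.$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:res}, $|\Res(\delta_y,\delta_\xi)|^{-1}$ counts the linear maps $\varphi:M\to V/N$ with $\varphi\xi = y\varphi$. The image of such a map is $Q = \Lambda/N$ for some $\Lambda\in\mcZ(y)$ that contains $N$. Therefore
\begin{equation}\label{eq:moment}
W_k = \sum_{N\subseteq\Lambda\in\mcZ(y)}\ \sum_{\varphi:M\twoheadrightarrow Q}\ \int_{X_\varphi}\langle M/\xi M\rangle\,d\xi,\qquad X_\varphi = \{\xi\in X_A\mid\varphi\xi = y\varphi\}.
\end{equation}
Fix $\Lambda$ and $\varphi$. The set $X_\varphi$ has volume $(\#Q)^{-k}$. Each of its elements maps $M$ into the lattice $M' = \varphi^{-1}(yQ)$, and
$$\langle M/\xi M\rangle = \langle Q/yQ\rangle\,\langle M'/\xi M\rangle,\qquad Q/yQ = \Lambda/(y\Lambda+N).$$
Since $\Lambda/y\Lambda$ has length $m$, the factor $\langle Q/yQ\rangle$ vanishes unless $\Lambda\in\Sigma$. So only these finitely many $\Lambda$ contribute to \eqref{eq:moment}.

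It remains to find the mean of $\langle M'/\xi M\rangle$ over $X_\varphi$. As $M'\cong M$, its mean over all conjugate-linear maps $\xi:M\to M'$ is $U_k$. Let $X'$ be the set of those maps for which $\varphi\xi:M\to yQ$ is surjective. Then $X_\varphi$ is one of the fibers of $\xi\mapsto\varphi\xi$ on $X'$. Since $O_A$ is a product of local rings, any two conjugate-linear surjections $M\to yQ$ differ by an element of $GL(M)$. So precomposition with $GL(M)$ permutes the fibers transitively. It preserves both the measure and $\xi M$. Hence the mean over $X_\varphi$ equals the mean over $X'$.

Now $k$ independent uniform elements generate a fixed finite module with probability $1-o(1)$. For the module $yQ$, this shows that the mean over $X'$ is $U_k+o(1)$, uniformly in $\varphi$. For the module $Q$, it shows that there are $(\#Q)^k(1-o(1))$ surjections $\varphi$. Thus $\Lambda$ contributes $\langle Q/yQ\rangle U_k+o(1)$ to \eqref{eq:moment}.
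\end{proof}

\subsection{Proof of Theorem \ref{thm:FL}}
\label{ss:proof_FL}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
Both sides vanish unless $\delta\in O_F[T]$. For such $\delta$, we use induction on $m = v(\delta(0))$, in all degrees at once. By Proposition \ref{prop:factor}, we may assume that $\delta$ is irreducible. The case $m = 0$ is Lemma \ref{lem:unit}. If $m$ is odd, then $r(\delta) = 1$ and both sides vanish (Corollary \ref{cor:order}).

Let $m>0$ be even. For each $A$, choose $y$ with $\delta_y = \delta$ and a lattice $N\in\mcZ(y)$. For $A = K$, we take a $y^2$-stable lattice $N_+\subset V_+$ and set $N_- = yN_+$. By Lemma \ref{lem:weyl} and the induction hypothesis, $U_k/\nu_A$ and $W_k/\nu_A$ do not depend on $A$. So the sum in Proposition \ref{prop:moment} does not depend on $A$. All its terms have degree less than $m$. Adding up its coefficients, we find that
\begin{equation}\label{eq:sum}
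\sum_{\Lambda\in\Sigma}\sgn(\Lambda/(y\Lambda+N))
\end{equation}
does not depend on $A$.

For $A = K$ we have $N_-\subseteq y\Lambda_+$, so the summand is $(-1)^{[\Lambda_-:\,y\Lambda_+]}$. This is the weight of $\Lambda$ at $s = 0$. Because $m$ is even, it is also the weight of $y\Lambda$. Hence, for both $A$, twice \eqref{eq:sum} is the weighted number of $y^{2\mbZ}$-orbits on $\mcZ(y)$. Comparing covolumes with $\Gamma$, this number is $\Vol(y^{2\mbZ}\backslash L^\times)\,J_A(\delta)$. The volume depends only on $\delta$, so $J_K(\delta) = J_E(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FL}]
Write $\gamma = 1+yt$ and $\delta = \delta_y$. A matching $g$ exists if and only if $r(\delta) = 0$. For $\lambda = 1/2$, Lemma \ref{lem:mass} and Proposition \ref{prop:lin} turn the claim into $J_K(\delta) = J_E(\delta)$. For $\lambda = 0$, they show that either both sides vanish or the claim reads
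$$J_K(\delta_0)J_K(\delta_\infty^*) = J_E(\delta_0)J_E(\delta_\infty^*).$$
Here $\delta_\infty^*$ is the monic polynomial whose roots are the inverses of those of $\delta_\infty$, so that $r(\delta) = r(\delta_0)+r(\delta_\infty^*)$. Both identities follow from Theorem \ref{thm:Lie}.
\end{proof}

\section{Arithmetic Fundamental Lemma}
\label{s:AFL}

We now prove the comparison (\S\ref{ss:proof_aux}) and the main theorem (\S\ref{ss:proof_main}), using only \S\ref{s:lattices}. Orbital integrals and intersection numbers are identified with masses by Lemma \ref{lem:mass}.

\subsection{Proof of Theorem \ref{thm:aux}}
\label{ss:proof_aux}
\begin{proof}
Write each of $\gamma$ and $g$ in the form $1+yt$ for $\lambda = 1/2$. The two operators $y$ have the same polynomial $\delta$, and we perform the same construction on both. By Proposition \ref{prop:lin} (1), the quantity to be computed is $J(y)$. It vanishes in both cases if $\delta\notin O_F[T]$.

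Otherwise, factor $\delta = \delta_0\delta_1$, where the roots of $\delta_0$ have absolute value less than $1$ and those of $\delta_1$ have absolute value $1$. Then $r(\delta_1) = 0$, so by Lemma \ref{lem:match} the factor $V_1$ is not of type (c). In other words, $V_1\cong A^k$ with $k = \deg\delta_1$. By Hensel's lemma, $O_F[y^2]$ contains the two idempotents, and hence $\mcZ(y) = \mcZ(y_0)\times\mcZ(y_1)$. Lemma \ref{lem:unit} gives, in both cases,
\begin{equation}\label{eq:c1}
I_{1/2}(y) = c_1\,J(y_0),\qquad c_1 = \Psi(\delta_1)>0.
\end{equation}

Next, consider $y_2 = \diag(\pi,\pi^2,\ldots,\pi^k)\,\sigma$ on $V_1$. The operator $\pi^i\sigma$ on $A$ has mass $1$ at $s = 0$. Indeed, there is a single $\Gamma$-orbit of lattices if $A = E$, and the mass is $\sum_{j=0}^{2i}(-1)^j$ if $A = K$. By Proposition \ref{prop:factor}, the value of $J(y_2)$ at $s = 0$ is in both cases
$$c_2 = \prod_{1\leq i<j\leq k}|\pi^{2i}-\pi^{2j}|^{-1}.$$
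Put $\wt y = (y_0,y_2^{-1})$, which is an operator on the same $V$. Its polynomial $\delta_0(T)\prod_{i=1}^k(T-\pi^{-2i})$ is regular and has no root $\alpha$ with $|1-\alpha|<1$. So the two elements $1+\wt yt$, now formed for $\lambda = 0$, are matching elements $\wt\gamma\in G'_\rs$ and $\wt g\in G_{0,\mbY,\rs}$. Proposition \ref{prop:lin} (2) gives
\begin{equation}\label{eq:c2}
I_0(\wt y) = c_2\,J(y_0).
\end{equation}
By \eqref{eq:c1} and \eqref{eq:c2}, the theorem holds with $c = c_1/c_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{ss:proof_main}
\begin{proof}
(1) Write $\gamma = 1+yt$ and $\delta = \delta_y$. By Proposition \ref{prop:lin}, $\Orb(\gamma,f'_\lambda,s)$ is one of
$$0,\qquad \Phi(\delta,s),\qquad \Phi(\delta_0,s)\,\Phi(\delta_\infty^*,0),$$
where $\delta_\infty^*$ is the polynomial of $y_\infty^{-1}$. We have $r(\delta) = r(\delta_0)+r(\delta_\infty^*)$. So if $\del(\gamma,f'_\lambda)\neq0$, then $r(\delta) = 1$ by Corollary \ref{cor:order}. Lemma \ref{lem:match} then provides some $\mbY$ and an operator $y'$ on it with $\delta_{y'} = \delta$. The element $1+y't\in G_{\lambda,\mbY,\rs}$ matches $\gamma$.

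(2) By Theorem \ref{thm:aux}, identity \eqref{eq:AFL} for $(\gamma,g)$ either reads $0 = 0$ or is $c$ times identity \eqref{eq:AFL} for $(\wt\gamma,\wt g)$. The latter holds by assumption.
\end{proof}

Finally, if $\gamma$ matches an element of $G_{1/2,\mbY,\rs}$, then $\Orb(\gamma,f'_{1/2}) = 0$ by Lemma \ref{lem:match} and Corollary \ref{cor:order}. Hence $\del(\gamma,1_\Par) = \del(\gamma,f'_{1/2})$, which gives Theorem B as stated in the introduction.

\begin{thebibliography}{99}

\bibitem{AC}
J. Arthur, L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Stud. \textbf{120}, Princeton University Press, 1989.

\bibitem{CY}
G. Cheong, M. Yu, \emph{The distribution of the cokernel of a polynomial evaluated at a random integral matrix}, arXiv:2303.09125.

\bibitem{Drinfeld}
V. G. Drinfeld, \emph{Elliptic modules}, Mat. Sb. \textbf{94(136)} (1974), 594--627.

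\bibitem{Guo}
J. Guo, \emph{On a generalization of a result of Waldspurger}, Canad. J. Math. \textbf{48} (1996), no. 1, 105--142.

\bibitem{HM}
N. Hultberg, A. Mihatsch, \emph{A linear AFL for quaternion algebras}, arXiv:2308.02458.

\bibitem{JR}
H. Jacquet, S. Rallis, \emph{Uniqueness of linear periods}, Compositio Math. \textbf{102} (1996), no. 1, 65--123.

\bibitem{K}
R. Kottwitz, \emph{Base change for unit elements of Hecke algebras}, Compositio Math. \textbf{60} (1986), no. 2, 237--250.

\bibitem{HLi}
H. Li, \emph{An infinitesimal variant of Guo--Jacquet trace formula II}, arXiv:2001.07083.

\bibitem{Li}
Q. Li, \emph{An intersection formula for CM cycles on Lubin--Tate spaces}, arXiv:1803.07553.

\bibitem{Li_GL4}
Q. Li, \emph{A computational proof of the linear Arithmetic Fundamental Lemma for $GL_4$}, arXiv:1907.00090.

\bibitem{LM1}
Q. Li, A. Mihatsch, \emph{On the linear AFL: The non-basic case}, arXiv:2208.10144.

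\bibitem{LM2}
Q. Li, A. Mihatsch, \emph{Arithmetic transfer for inner forms of $GL_{2n}$}, arXiv:2307.11716.

\bibitem{RZ}
M. Rapoport, Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton University Press, 1996.

\bibitem{Shen}
J. Shen, \emph{The resultant distribution method: Universality for $p$-adic random matrices and polynomials}, arXiv:2608.06576.

\bibitem{SVP}
J. Shen, R. Van Peski, \emph{Eigenvalues of $p$-adic random matrices}, arXiv:2601.06283.

\bibitem{Wood}
M. M. Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. \textbf{141} (2019), no. 2, 383--398.

\bibitem{CZ}
C. Zhang, \emph{On the smooth transfer for Guo--Jacquet relative trace formulae}, Compos. Math. \textbf{151} (2015), no. 10, 1821--1877.

\end{thebibliography}
\end{document}
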